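\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amsthm,amssymb}
\usepackage[textwidth=145mm,textheight=225mm,centering]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{\Large\bfseries An elementary construction of the $H^{-1}$ attractors
for the weakly damped forced periodic KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

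\begin{document}
\maketitle

\begin{abstract}
Shan recently showed that the weakly damped periodic KdV equation with $L^2$
forcing has a trajectory attractor and a global attractor in $H^{-1}$, and that
the latter is the classical $L^2$ attractor. That proof rests on the
perturbation determinant and on several deep properties of the Birkhoff
coordinates. We give a short proof of the same theorems without inverse
spectral theory and without the $H^{-1}$ well-posedness of KdV. The Miura map
is inverted by a contraction, and dissipation becomes an $L^2$ energy
inequality. The solution of one linear first-order equation gives
equicontinuity in time. One quadratic change of unknown gives uniqueness for
$L^2$ data.
\end{abstract}

\noindent{\small\textbf{Keywords:} KdV equation; weak damping; global
attractor; Miura map; normal form.\\
\textbf{MSC 2020:} 35Q53, 35B41, 37L30.}

\section{Introduction}

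The subject of this paper is the initial value problem
\begin{equation}\label{eq:kdv}
 u_t+u_{xxx}-3\partial_x(u^2)+\gamma u=f,\qquad u(0)=u_0\in H^{-1}_0(\T),
\end{equation}
on $\T=\R/2\pi\Z$. The damping $\gamma>0$ and the stationary force
$f\in L^2_0(\T)$ are fixed throughout. Functions are real, and the subscript
$0$ on a function space indicates zero mean.

An element of $H^{-1}$ cannot in general be squared, so solutions have to be
defined as limits of smooth ones. Shan \cite{Shan} introduced two classes of
such limits and determined their long-time behavior without knowing whether
they are unique. Theorems~\ref{thm:det}--\ref{thm:L2} below are the four main
theorems of \cite{Shan}, with the same hypotheses and conclusions. Our
contribution is a simpler proof.

\subsection{Notation}

A prime denotes $\partial_x$, and $\bar a$ is the mean of $a$ over $\T$. The
Fourier coefficients $\widehat a(k)$, the $L^p$ norms and the pairing
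$\langle\cdot,\cdot\rangle$ refer to the measure $dx/2\pi$. We write
$\norm\cdot$ for the $L^2$ norm and set, for $\kappa\ge1$,
\[
 \norm q_{H^s}^2=\sum_{k\in\Z}(1+k^2)^s|\widehat q(k)|^2,\qquad
 \norm q_\kappa^2=\sum_{k\in\Z}\frac{|\widehat q(k)|^2}{k^2+4\kappa^2}.
\]
For an integer $\nu\ge0$, let $f_\nu$ be the truncation of $f$ to $|k|\le\nu$.
A \emph{smooth solution} is a smooth mean-zero solution of \eqref{eq:kdv} with
$f$ replaced by some $f_\nu$. Spaces of paths carry the topology of locally
uniform convergence in $H^{-1}$, and $(\cT_su)(t)=u(t+s)$.

\subsection{Main results}

We begin with the dissipation of the perturbation determinant. Put
\[
 A_\kappa(q)=(\kappa^2-\partial_x^2)^{-1/2}\,q\,(\kappa^2-\partial_x^2)^{-1/2},
 \qquad \alpha_\kappa(q)=-\log\det\nolimits_2(I+A_\kappa(q)),
\]
the latter being defined when $\norm{A_\kappa(q)}_{\mathrm{op}}<1$.

\begin{theorem}\label{thm:det}
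There are absolute constants $c,C>0$ and, for $R>0$, a number $\kappa_R\ge1$
depending only on $R$, $\gamma$ and $\norm f_{H^{-1}}$, such that the following
holds. If $u$ is a global smooth solution, $\norm{u(0)}_{H^{-1}}\le R$ and
$\kappa\ge\kappa_R$, then $\alpha_\kappa$ is defined along $u$, and for
$0\le s\le t$,
\begin{gather*}
 c\norm{u(t)}_\kappa^2\le\kappa\alpha_\kappa(u(t))\le C\norm{u(t)}_\kappa^2,\\
 \kappa\alpha_\kappa(u(t))\le e^{-c\gamma(t-s)}\kappa\alpha_\kappa(u(s))
 +C\gamma^{-2}\norm f_\kappa^2\bigl(1-e^{-c\gamma(t-s)}\bigr).
\end{gather*}
\end{theorem}

In \cite{Shan} this estimate is the starting point. Here it is a by-product,
and the theorems on attractors do not depend on it. They concern the following
paths.

\begin{definition}\label{def:traj}
Let $u\in C([0,\infty);H^{-1}_0)$. An \emph{$\varepsilon$-approximant} of $u$
on $[0,T]$ is given by times $0=t_0<\dots<t_N=T$ and smooth solutions $v_\ell$
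on $[t_{\ell-1},t_\ell]$, with forces $f_{\nu_\ell}$, such that
$\min_\ell\nu_\ell\ge1/\varepsilon$ and
\[
 \max_\ell\sup_{[t_{\ell-1},t_\ell]}\norm{v_\ell-u}_{H^{-1}}\le\varepsilon,
 \qquad
 \sum_{\ell<N}\norm{v_{\ell+1}(t_\ell)-v_\ell(t_\ell)}_{H^{-1}}\le\varepsilon.
\]
If approximants exist for all $T,\varepsilon>0$, then $u$ is a \emph{defect
trajectory}, and we write $u\in\cK_*^+$. If they can always be chosen with
$N=1$, then $u$ is a \emph{primitive trajectory}, and we write $u\in\cK_0^+$.
\end{definition}

Taking $T=j$ and $\varepsilon=1/j$ shows that these are the classes defined by
sequences in \cite{Shan}. Clearly $\cK_0^+\subset\cK_*^+$. A \emph{bounded
complete} trajectory of either class is a bounded path $U\in C(\R;H^{-1}_0)$
such that $(\cT_sU)|_{[0,\infty)}$ lies in that class for all $s\in\R$.

\begin{definition}
A nonempty compact set $\cA\subset\cK_0^+$ is a \emph{strong trajectory
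attractor} if $\cT_s\cA=\cA$ for $s\ge0$ and, for all $T>0$ and all bounded
$B\subset H^{-1}_0$,
\[
 \lim_{s\to\infty}\ \sup_{u\in\cK_0^+,\,u(0)\in B}\ \inf_{v\in\cA}
 \norm{\cT_su-v}_{C([0,T];H^{-1})}=0.
\]
\end{definition}

\begin{theorem}\label{thm:primitive}
Every point of $H^{-1}_0$ is the initial state of a primitive trajectory.
There is exactly one strong trajectory attractor $\cA$. It consists of the
restrictions to $[0,\infty)$ of the bounded complete primitive trajectories,
and it equals $\{0\}$ when $f=0$.
\end{theorem}

The evolution in phase space is
$\cS_*(t)B=\{u(t):u\in\cK_*^+,\ u(0)\in B\}$.

\begin{definition}
We call $\cS_*$ a \emph{strict multivalued semiflow} if
$\cS_*(t)u_0\ne\varnothing$, $\cS_*(0)u_0=\{u_0\}$ and
$\cS_*(t+s)u_0=\cS_*(t)\cS_*(s)u_0$ for all $u_0\in H^{-1}_0$ and $s,t\ge0$. A
\emph{compact global attractor} is a nonempty compact set
$\cA_*\subset H^{-1}_0$ such that $\cS_*(t)\cA_*=\cA_*$ for $t\ge0$ and, for
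all bounded $B\subset H^{-1}_0$,
\[
 \lim_{t\to\infty}\ \sup_{p\in\cS_*(t)B}\ \inf_{q\in\cA_*}\norm{p-q}_{H^{-1}}=0.
\]
\end{definition}

\begin{theorem}\label{thm:defect}
$\cS_*$ is a strict multivalued semiflow on $H^{-1}_0$, and each $\cS_*(t)$ has
closed graph. There is exactly one compact global attractor $\cA_*$. It
consists of the values $U(0)$ of the bounded complete defect trajectories.
\end{theorem}

Let $S_2(t)$ be the classical semigroup of \eqref{eq:kdv} on $L^2_0$, with
global attractor $\cA_2$. Its bounded complete trajectories are the bounded
paths $U\in C(\R;L^2_0)$ with $U(t)=S_2(t-s)U(s)$ for $s\le t$.

\begin{theorem}\label{thm:L2}
A bounded complete defect trajectory $U$ satisfies
$\norm{U(t)}\le5\gamma^{-1}\norm f$ for all $t\in\R$. If $u_0\in L^2_0$, then
\[
 \{u\in\cK_*^+:u(0)=u_0\}=\{S_2(\cdot)u_0\}.
\]
The defect class and $S_2$ have the same bounded complete trajectories. Hence
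$\cA_*=\cA_2$, and this set is $\{0\}$ when $f=0$.
\end{theorem}

\subsection{Previous results}

Attractors for \eqref{eq:kdv} were first studied by Ghidaglia \cite{Ghidaglia}
in $H^2$. Building on the Cauchy theory of Bourgain \cite{Bourgain}, Goubet
\cite{Goubet} constructed the $L^2$ attractor, and Erdo\u{g}an and Tzirakis
\cite{ET} gave another proof through nonlinear smoothing. Tsugawa
\cite{Tsugawa}, Li and Wu \cite{LiWu} and Yang \cite{Yang} lowered the
regularity to $H^{-1/2}$ by the $I$-method.

Without damping and forcing, well-posedness in $H^{-1}(\T)$ is due to Kappeler
and Topalov \cite{KT}, with a second proof by Killip and Vi\c{s}an \cite{KV}.
Shan's argument combines the determinant of Killip, Vi\c{s}an and Zhang
\cite{KVZ} with four results of inverse spectral theory: analytic Birkhoff
coordinates on $H^{-1}_0$ \cite{KMT}, the extension of the frequencies to that
space \cite{KT}, the one-smoothing property of the Birkhoff map \cite{KST},
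and the asymptotics of the frequencies \cite{KM}. We use none of these.

Our tools also have a history. The substitution $q=w'+2\kappa w+w^2$ is
Gardner's form of the Miura map \cite{Miura,MGK}. Buckmaster and Koch \cite{BK}
inverted a Miura map to bound KdV solutions in $H^{-1}(\R)$. Klaus, Koch and Liu
\cite{KKL} used exactly this substitution for the KdV hierarchy, and related
$w$ to the transmission coefficient and to the diagonal Green's function. The
latter is our function $g$. The idea that its equation remains meaningful in
$H^{-1}$ comes from \cite{KV} and from Killip, Murphy and Vi\c{s}an
\cite{KMV}; a version with forcing appears in \cite{CKV}.

Ouyang \cite{Ouyang} proves uniqueness for KdV in $H^{-1}(\R)$ by passing from
the Green's function equation to the Gardner equation, as we do in
Section~\ref{sec:L2}. That argument relies on local smoothing, which is absent
on $\T$. We use instead the normal form of Babin, Ilyin and Titi \cite{BIT} and
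a logarithmic Gronwall argument in the manner of Yudovich \cite{Yudovich}. For
the unperturbed periodic mKdV equation, uniqueness is known well below the
$H^1$ regularity that we need \cite{KO,MPV}. The description of attractors by
complete trajectories is standard \cite{Ball,CV}.

\subsection{Proof strategy and organization}

Write $u=w'+2\kappa w+w^2$ with $\kappa$ large, so that $\norm w$ is comparable
to $\norm u_\kappa$. Then $w$ solves a Gardner equation with a nonlocal
perturbation, and its $L^2$ energy inequality gives
\[
 \norm{u(t)}_\kappa\le2e^{-\gamma t/4}\norm{u(0)}_\kappa
 +5\gamma^{-1}\norm f_\kappa .
\]
As $\kappa\to\infty$, this yields spatial compactness and all the $L^2$ bounds.

The Gardner equation contains $w^3$, which $\norm w$ does not control. But the
periodic solution $g$ of $g'=2(\kappa+w)g-1$ determines $u$, and its time
derivative is bounded in $H^{-2}$ in terms of $\norm w$. This gives
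compactness of paths, and hence both attractors. For $L^2$ data, $w$ is bounded
in $H^1$, and the Gardner equation can be recovered from the equation for $g$.
At that regularity a single normal form step proves uniqueness.

Section~\ref{sec:prelim} introduces $w$ and $g$. Section~\ref{sec:diss}
contains the estimates, Section~\ref{sec:attr} constructs the attractors, and
Section~\ref{sec:L2} identifies the dynamics in $L^2$. Apart from textbook
facts, we quote only Theorem~\ref{thm:classical} and, for
Theorem~\ref{thm:det} alone, Hill's formula \eqref{eq:Hill}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Miura map}

Comparison of the weights and monotone convergence give
\begin{equation}\label{eq:norms}
 \norm q_\kappa\le\norm q_{H^{-1}}\le2\kappa\norm q_\kappa,\qquad
 \lim_{\kappa\to\infty}2\kappa\norm q_\kappa=\norm q\in[0,\infty].
\end{equation}
A sequence $(q_j)$ is relatively compact in $H^{-1}$ if and only if
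\begin{equation}\label{eq:compact}
 \lim_{\kappa\to\infty}\limsup_{j\to\infty}\norm{q_j}_\kappa=0.
\end{equation}
Necessity is Dini's theorem. For sufficiency, note that the sequence is bounded
and that $\sum_{|k|>\kappa}(1+k^2)^{-1}|\widehat q(k)|^2\le5\norm q_\kappa^2$.

Fix $\kappa\ge1$ and consider the balls
\[
 W_\kappa=\{w\in L^2:\norm w\le\sqrt\kappa/6\},\qquad
 Q_\kappa=\{q\in H^{-1}:\norm q_\kappa<\sqrt\kappa/8\}.
\]
Since $|\widehat{wa}(k)|\le\norm w\norm a$ and
$\sum_k(k^2+4\kappa^2)^{-1}\le2/\kappa$, we have
\begin{equation}\label{eq:product}
 \norm{wa}_\kappa\le\tfrac14\norm a,\qquad w\in W_\kappa,\ a\in L^2.
\end{equation}
We always write $r=\kappa+w$, and we put
\[
 M_w=\partial_x+2r:L^2\to H^{-1},\qquad M_w^*=-\partial_x+2r:H^1\to L^2 .
\]
The operator $\partial_x+2\kappa$ is an isometry from $L^2$ onto
$(H^{-1},\norm\cdot_\kappa)$. So by \eqref{eq:product}, $M_w$ is invertible for
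$w\in W_\kappa$, with
\begin{equation}\label{eq:inverse}
 \norm{M_w^{-1}p}\le2\norm p_\kappa .
\end{equation}
Its adjoint $M_w^*$ is then invertible too. Both inverses are bounded on
$W_\kappa$ in operator norm, and are Lipschitz in $w$ by the resolvent
identity.

\begin{lemma}\label{lem:miura}
For each $q\in Q_\kappa$ there are unique $w=w(q)\in W_\kappa$ and
$g=g(q)\in H^1$ with
\begin{equation}\label{eq:wg}
 w'+2\kappa w+w^2=q,\qquad g'=2rg-1 .
\end{equation}
They satisfy
\begin{equation}\label{eq:bilip}
 \tfrac34\norm w\le\norm q_\kappa\le\tfrac54\norm w,\qquad
 \norm{w(q_1)-w(q_2)}\le2\norm{q_1-q_2}_\kappa .
\end{equation}
The function $g$ has no zeros, and $q\mapsto g(q)$ is a bounded Lipschitz
injection of $Q_\kappa$ into $H^1$. If $q$ is smooth in $(t,x)$, then so are $w$
and $g$.
\end{lemma}

\begin{proof}
By \eqref{eq:product}, the map $w\mapsto(\partial_x+2\kappa)^{-1}(q-w^2)$ has
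Lipschitz constant $\frac12$ on $W_\kappa$. It preserves $W_\kappa$ because
$\frac18+\frac1{24}=\frac16$. This gives $w$ and the second bound in
\eqref{eq:bilip}. The first follows from $\norm{w^2}_\kappa\le\frac14\norm w$.

The equation for $g$ says that $g=(M_w^*)^{-1}1$, which is bounded and
Lipschitz in $w$. It also shows that $g(x)\exp(-2\int_0^xr)$ is strictly
decreasing on $\R$. So $g$ has at most one zero on $\R$, and by periodicity it
has none. Thus $r=(1+g')/(2g)$, and $g$ determines $q$.

Finally, $q\mapsto w$ is $C^\infty$ by \eqref{eq:inverse} and the inverse
function theorem, and hence so is $q\mapsto g$. This gives smoothness in $t$.
Smoothness in $x$ follows by iterating \eqref{eq:wg}.
\end{proof}

\subsection{The equations for \texorpdfstring{$w$ and $g$}{w and g}}

The Airy operator $D=\partial_t+\partial_x^3$ obeys the product rule
\begin{equation}\label{eq:leibniz}
 D(a_1a_2)=a_1Da_2+a_2Da_1+3(a_1'a_2')' .
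\end{equation}

\begin{lemma}\label{lem:identities}
Let $q,w,g$ be any smooth functions of $(t,x)$ related by \eqref{eq:wg}, and
set
\[
 G=Dr-(2r^3-6\kappa^2r)',\qquad E=Dg-6\bigl((r^2-\kappa^2)g-r\bigr)' .
\]
Then $Dq-3(q^2)'=M_wG$ and $M_w^*E=-2gG$.
\end{lemma}

\begin{proof}
We have $q=r'+r^2-\kappa^2$ and $G=Dr-6(r^2-\kappa^2)r'$. By
\eqref{eq:leibniz} and direct expansion,
\[
 Dq=M_wDr+6r'r'',\qquad qq'=r'r''+M_w\bigl((r^2-\kappa^2)r'\bigr).
\]
This proves the first identity. Next, $g'=2rg-1$ gives $E=Dg-6qg'$. Applying
$D$ to $g'=2rg-1$, we find
\[
 M_w^*Dg=-2gDr-6(r'g')'.
\]
Since $g''=2r'g+2rg'$, we also have
\[
 M_w^*(qg')=-q'g'-2qr'g=-(r'g')'-2(r^2-\kappa^2)r'g .
\]
The last two displays prove the second identity.
\end{proof}

Let $u$ be a smooth solution with force $h=f_\nu$ and values in $Q_\kappa$, and
let $w=w(u)$, $g=g(u)$. Since $u=M_ww-w^2$, Lemma~\ref{lem:identities} gives
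\begin{align}
 Dw&=(2r^3-6\kappa^2r)'+F,\qquad
 F:=M_w^{-1}(h-\gamma u)=-\gamma w+M_w^{-1}(h+\gamma w^2),\label{eq:w}\\
 g_t&=V(u,h):=-g'''+6\bigl((r^2-\kappa^2)g-r\bigr)'-2(M_w^*)^{-1}(gF).
 \label{eq:g}
\end{align}
The formula for $V$ makes sense for every $u\in Q_\kappa$ and $h\in L^2$,
because $r^2g\in L^1\subset H^{-1}$ and $gF\in L^2$. By
Lemma~\ref{lem:miura},
\begin{equation}\label{eq:V}
 V:Q_\kappa\times\{h:\norm h\le\norm f\}\to H^{-2}
 \quad\text{is bounded and Lipschitz.}
\end{equation}

\subsection{Classical solutions and trajectory classes}

We recall the classical theory, which is also an input in \cite{Shan}; see
\cite{Bourgain,Goubet,ET}. The dependence on data and force comes from the
contraction argument in \cite[Section~2]{ET}. The description of $\cA_2$ holds
for any global attractor \cite{Temam}.

\begin{theorem}\label{thm:classical}
\textup{(i)} Smooth mean-zero data and forces give unique global smooth
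solutions.

\textup{(ii)} Equation \eqref{eq:kdv} generates a continuous semigroup $S_2$ on
$L^2_0$. If smooth data converge to $u_0$ and smooth forces converge to $f$ in
$L^2_0$, then the solutions converge to $S_2(\cdot)u_0$ in $C([0,T];L^2)$ for
each $T$. The global attractor $\cA_2$ exists, and it is the set of values at
time zero of the bounded complete trajectories of $S_2$.
\end{theorem}

Part (ii) is used only in Subsection~\ref{sec:ident}.

\begin{lemma}\label{lem:classes}
The classes $\cK_0^+$ and $\cK_*^+$ are closed, and $\cT_s$ maps each into
itself for $s\ge0$. If $u,v\in\cK_*^+$ and $u(s)=v(0)$, then the path equal to
$u$ on $[0,s]$ and to $v(\cdot-s)$ on $[s,\infty)$ lies in $\cK_*^+$.
\end{lemma}

\begin{proof}
If two paths are $\varepsilon$-close on $[0,T]$, an $\varepsilon$-approximant
of one is a $2\varepsilon$-approximant of the other. An
$\varepsilon$-approximant of $u$ on $[0,s+T]$, restricted and shifted, is one
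of $\cT_su$ on $[0,T]$. Joining $\varepsilon$-approximants of $u$ and $v$ adds
a jump of size at most $2\varepsilon$, and so gives a
$4\varepsilon$-approximant of the joined path.
\end{proof}

\section{Dissipation and compactness}\label{sec:diss}

Pair \eqref{eq:w} with $w$. The terms other than $w_t$ and $F$ give exact
derivatives. By \eqref{eq:product}, \eqref{eq:inverse} and
$\norm{f_\nu}_\kappa\le\norm f_\kappa$, a smooth solution with values in
$Q_\kappa$ therefore satisfies
\begin{equation}\label{eq:energy}
 \frac{d}{dt}\norm w^2=2\langle w,F\rangle
 \le-\gamma\norm w^2+4\norm f_\kappa\norm w
 \le-\frac\gamma2\norm w^2+\frac8\gamma\norm f_\kappa^2 .
\end{equation}

By an \emph{orbit} we mean either a global smooth solution, with force
$h=f_\nu$, or a defect trajectory, with force $h=f$. For $R>0$ set
\[
 \rho_R=2R+5\gamma^{-1}\norm f_{H^{-1}},\qquad \kappa_R=1+64\rho_R^2 .
\]

\begin{proposition}\label{prop:main}
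Let $u$ be an orbit with $\norm{u(0)}_{H^{-1}}\le R$, and let
$\kappa\ge\kappa_R$. Then for all $t\ge0$,
\begin{equation}\label{eq:main}
 \norm{u(t)}_\kappa\le2e^{-\gamma t/4}\norm{u(0)}_\kappa
 +5\gamma^{-1}\norm f_\kappa\le\rho_R .
\end{equation}
In particular $u(t)\in Q_\kappa$. Moreover,
\begin{equation}\label{eq:gint}
 g(u(t))=g(u(0))+\int_0^tV(u(\tau),h)\,d\tau\qquad\text{in }H^{-2}.
\end{equation}
\end{proposition}

\begin{proof}
We treat defect trajectories. For a smooth solution the same argument applies
with no approximation.

Suppose that $u([0,T])\subset Q_\kappa$. For small $\varepsilon$, all pieces of
an $\varepsilon$-approximant $v$ on $[0,T]$ lie in the open set $Q_\kappa$, so
they satisfy \eqref{eq:g} and \eqref{eq:energy}. The maps
$q\mapsto\norm{w(q)}^2$ and $q\mapsto g(q)$ are Lipschitz on $Q_\kappa$. Hence
their jumps along $v$ have total size at most $C_\kappa\varepsilon$.
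Integrating \eqref{eq:energy}, we obtain
\[
 \norm{w(v(t))}^2\le e^{-\gamma t/2}\norm{w(v(0))}^2
 +16\gamma^{-2}\norm f_\kappa^2+C_\kappa\varepsilon .
\]
Letting $\varepsilon\to0$ and using \eqref{eq:bilip} gives \eqref{eq:main} on
$[0,T]$. In the same way, integrating \eqref{eq:g} and using \eqref{eq:V} gives
\eqref{eq:gint} on $[0,T]$.

Finally, $u$ is continuous and starts in $Q_\kappa$. As long as it stays
there, $\norm u_\kappa\le\rho_R<\sqrt\kappa/8$. So it never leaves.
\end{proof}

\begin{corollary}\label{cor:L2}
A defect trajectory $u$ with $u(0)\in L^2$ is bounded in $L^2$. A bounded
complete defect trajectory $U$ satisfies $\norm{U(t)}\le5\gamma^{-1}\norm f$ for
all $t$.
\end{corollary}

\begin{proof}
For $u$, multiply the first inequality of \eqref{eq:main} by $2\kappa$ and use
\eqref{eq:norms}. For $U$, take $R>\sup_t\norm{U(t)}_{H^{-1}}$, apply
\eqref{eq:main} from the initial time $s$, and let $s\to-\infty$. This gives
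$\norm{U(t)}_\kappa\le5\gamma^{-1}\norm f_\kappa$ for $\kappa\ge\kappa_R$, and
we conclude as before.
\end{proof}

\begin{proposition}\label{prop:compact}
A sequence of orbits $u_j$ whose initial states are relatively compact in
$H^{-1}$ has a convergent subsequence.
\end{proposition}

\begin{proof}
Let $X$ be the closure of $\{u_j(t):j\ge1,\ t\ge0\}$. By \eqref{eq:main}, every
sequence of these states satisfies \eqref{eq:compact}, so $X$ is compact. Let
$R$ bound the initial states and fix $\kappa=\kappa_R$. Then
$X\subset Q_\kappa$, and $g:X\to H^{-2}$ is a continuous injection. Its inverse
on $g(X)$ is therefore uniformly continuous. By \eqref{eq:gint} and
\eqref{eq:V}, the paths $g(u_j)$ are uniformly Lipschitz in $H^{-2}$. Hence the
$u_j$ are equicontinuous in $H^{-1}$, and the Arzel\`a--Ascoli theorem applies.
\end{proof}

We end this section by translating \eqref{eq:energy} into the language of
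determinants. This will not be used later.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
By Proposition~\ref{prop:main}, $q=u(t)$ lies in $Q_\kappa$. If
$\norm{\phi'}^2+\kappa^2\norm\phi^2=1$, then
$\norm\phi_{L^\infty}\le3\kappa^{-1/2}$ by the Cauchy--Schwarz inequality, and
\[
 |\langle q,\phi^2\rangle|
 \le\norm q_\kappa\bigl(\norm{2\phi\phi'}^2+4\kappa^2\norm{\phi^2}^2\bigr)^{1/2}
 \le2\norm q_\kappa\norm\phi_{L^\infty}\le\tfrac34 .
\]
Thus $\norm{A_\kappa(q)}_{\mathrm{op}}\le\frac34$. Since $q$ is smooth with mean
zero, $A_\kappa(q)$ is of trace class with trace zero. Hill's formula
\cite[Section~2.3]{MW} then reads
\begin{equation}\label{eq:Hill}
 \det\nolimits_2(I+A_\kappa(q))
 =\det\Bigl(\delta_{jk}+\frac{\widehat q(j-k)}{j^2+\kappa^2}\Bigr)_{j,k\in\Z}
 =\frac{\Delta-2}{2\cosh(2\pi\kappa)-2},
\end{equation}
where $\Delta$ is the trace of the monodromy matrix of $\psi''=(q+\kappa^2)\psi$.
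One solution is $\psi=\exp\int_0^xr$, so $\Delta=2\cosh(2\pi\bar r)$. Averaging
\eqref{eq:wg} gives $\bar r=\kappa-\norm w^2/(2\kappa)$. Consequently
\[
 \kappa\alpha_\kappa(q)=\Phi(\norm w^2),\qquad
 \Phi(y)=2\kappa\log\frac{\sinh(\pi\kappa)}{\sinh(\pi\kappa-\pi y/(2\kappa))} .
\]
We have $\Phi(0)=0$, and $d\Phi/dy=\pi\coth(\pi\kappa-\pi y/(2\kappa))$ lies in
$[3,4]$ for $0\le y\le\kappa/36$. So \eqref{eq:bilip} gives the first estimate
of the theorem. By \eqref{eq:energy},
\[
 \frac d{dt}\Phi(\norm w^2)\le-\frac{3\gamma}8\Phi(\norm w^2)
 +\frac{32}\gamma\norm f_\kappa^2,
\]
which gives the second. One may take $c=3/8$ and $C=86$.
\end{proof}

\section{The trajectory attractor and the global attractor}\label{sec:attr}

Given $u_0\in H^{-1}_0$, consider the smooth solutions with force $f_\nu$ whose
data are the truncations of $u_0$ to $|k|\le\nu$. By
Proposition~\ref{prop:compact}, a subsequence converges as $\nu\to\infty$. Its
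limit is a primitive trajectory starting at $u_0$.

We now treat both classes at once. Let $\cK$ be $\cK_0^+$ or $\cK_*^+$, and let
$\cC$ be the set of its bounded complete trajectories. Note that $\cT_s\cC=\cC$
for all $s\in\R$.

\begin{lemma}\label{lem:kernel}
The set $\cC$ is nonempty and compact. For $T>0$ and bounded
$B\subset H^{-1}_0$,
\begin{equation}\label{eq:attract}
 \lim_{s\to\infty}\ \sup_{u\in\cK,\,u(0)\in B}\ \inf_{U\in\cC}
 \norm{\cT_su-U}_{C([0,T];H^{-1})}=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $u_j\in\cK$ with $\norm{u_j(0)}_{H^{-1}}\le R$, and let $s_j\to\infty$. For
each integer $m$ and each $\kappa\ge\kappa_R$, \eqref{eq:main} gives
\[
 \limsup_{j\to\infty}\norm{u_j(s_j-m)}_\kappa\le5\gamma^{-1}\norm f_\kappa .
\]
By \eqref{eq:compact}, Proposition~\ref{prop:compact} applies to the orbits
$\cT_{s_j-m}u_j$. A diagonal argument in $m$ yields a subsequence of
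$u_j(s_j+\cdot)$ that converges locally uniformly on $\R$. The limit is
complete by Lemma~\ref{lem:classes} and bounded by \eqref{eq:main}, so it lies
in $\cC$.

This shows that $\cC\ne\varnothing$, and that no sequence $(u_j,s_j)$ can
violate \eqref{eq:attract}. Given $U_j\in\cC$, take $u_j=U_j(\cdot-j)$ and
$s_j=j$. The initial states are bounded by Corollary~\ref{cor:L2}, so a
subsequence of $(U_j)$ converges in $\cC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primitive}]
Existence of trajectories was shown above. Take $\cK=\cK_0^+$ and
$\cA=\{U|_{[0,\infty)}:U\in\cC\}$. By Lemma~\ref{lem:kernel} and
$\cT_s\cC=\cC$, this is a strong trajectory attractor. Any two such attractors
attract each other, because their initial states are bounded. Being strictly
invariant and closed, they coincide. If $f=0$, then $\cC=\{0\}$ by
Corollary~\ref{cor:L2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
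Every state starts a defect trajectory, so $\cS_*(t)u_0\ne\varnothing$ and
$\cS_*(0)u_0=\{u_0\}$. The two inclusions in the composition law are the
translation and joining properties of Lemma~\ref{lem:classes}. Suppose that
$u_j\in\cK_*^+$, $u_j(0)\to p$ and $u_j(t)\to q$. By
Proposition~\ref{prop:compact} and Lemma~\ref{lem:classes}, a subsequence
converges in $\cK_*^+$. Thus $q\in\cS_*(t)p$, and the graph is closed.

Take $\cK=\cK_*^+$ and $\cA_*=\{U(0):U\in\cC\}$. This set is nonempty, compact
and attracting by Lemma~\ref{lem:kernel}. For $U\in\cC$ we have
$U(0)\in\cS_*(t)U(-t)$, so $\cA_*\subset\cS_*(t)\cA_*$. Conversely, let
$u\in\cK_*^+$ start at $U(0)$. The path equal to $U$ for negative times and to
$u$ afterwards lies in $\cC$, by Lemma~\ref{lem:classes} and \eqref{eq:main}.
Hence $u(t)\in\cA_*$. Uniqueness follows as in the previous proof.
\end{proof}

\section{Uniqueness and identification in
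\texorpdfstring{$L^2$}{L2}}\label{sec:L2}

\subsection{The Gardner equation for \texorpdfstring{$L^2$}{L2} data}

Even for $L^2$ data, the approximants converge only in $H^{-1}$, so we cannot
pass to the limit in \eqref{eq:w}. We derive it from \eqref{eq:gint} instead.

\begin{lemma}\label{lem:gardner}
Let $u\in\cK_*^+$ with $u(0)\in L^2$ and $\norm{u(0)}_{H^{-1}}\le R$, and let
$\kappa=\kappa_R$. Then $w=w(u)$ and $F=M_w^{-1}(f-\gamma u)$ are bounded in
$H^1$ for $t\ge0$, and \eqref{eq:w} holds in distributions on
$(0,\infty)\times\T$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:L2}, $w'=u-2\kappa w-w^2$ is bounded in $L^1$. So $w$ is
bounded in $L^\infty$, and then $w'$ is bounded in $L^2$. By
\eqref{eq:inverse}, $F$ is bounded in $L^2$, and hence so is
$F'=f-\gamma u-2rF$.

Since $w$ is continuous in $L^2$ and bounded in $H^1$, it is continuous in
$(t,x)$. So are $g$ and $g'=2rg-1$. Define the distributions $G$ and $E$ by the
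formulas of Lemma~\ref{lem:identities}. Equation \eqref{eq:gint} says that
\begin{equation}\label{eq:E}
 E=-2(M_w^*)^{-1}(gF)\in C_tH^1 ,
\end{equation}
and in particular $Dg\in C_tH^{-1}$.

Let $g_\delta$ be a mollification of $g$ in $(t,x)$, and work on a compact time
interval in $(0,\infty)$. Then $g_\delta\to g$ in $C_tC^1_x$ and
$Dg_\delta\to Dg$ in $C_tH^{-1}$. As $g$ has no zeros,
$r_\delta=(1+g_\delta')/(2g_\delta)$ is smooth for small $\delta$ and tends to
$r$ uniformly. The expressions built from $r_\delta$ and $g_\delta$ thus satisfy
$G_\delta\to G$ in distributions and $E_\delta\to E$ in $C_tH^{-1}$. For them,
the second identity of Lemma~\ref{lem:identities} can be written as
\[
 G_\delta=\Bigl(\frac{E_\delta}{2g_\delta}\Bigr)'-\frac{E_\delta}{2g_\delta^2}.
\]
Multiplication is continuous from $C^1\times H^{-1}$ to $H^{-1}$, so we may let
$\delta\to0$. Because $E(t)\in H^1$, the limit of the right side is
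$-M_w^*E/(2g)$. By \eqref{eq:E}, this means that $G=F$.
\end{proof}

\subsection{Uniqueness}

We measure differences in the norm $|a|_*=\sup_k|\widehat a(k)|$. Functions in
$H^1$ have summable Fourier coefficients, and so
\begin{equation}\label{eq:star}
 |ma|_*\le C\norm m_{H^1}|a|_*,\qquad
 \norm a_{H^{-1}}\le C|a|_*,\qquad |a|_*\le\norm a_{L^1}.
\end{equation}
Let $\partial^{-1}a$ be the mean-zero primitive of $a-\bar a$; then
$|\partial^{-1}a|_*\le|a|_*$. We also note that \eqref{eq:leibniz} holds
whenever $a_i\in L^\infty_tH^1$ and $Da_i\in L^\infty_tL^1$. Indeed,
mollifications of $a_i$ and $Da_i$ converge in $L^2_tH^1$ and $L^2_tL^1$
locally in time, and this suffices to pass to the limit in each term.

\begin{proposition}\label{prop:unique}
Two defect trajectories $u_1,u_2$ with $u_1(0)=u_2(0)\in L^2_0$ are equal.
\end{proposition}

\begin{proof}
Let $w_i$, $r_i$, $F_i$ be as in Lemma~\ref{lem:gardner}, with a common
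$\kappa$. Constants may depend on $\kappa$, $\gamma$ and the $H^1$ bounds in
that lemma, but not on time. The difference $z=w_1-w_2$ vanishes at $t=0$ and
solves
\begin{equation}\label{eq:z}
 Dz=(bz)'+e,\qquad b=2(r_1^2+r_1r_2+r_2^2)-6\kappa^2,\quad e=F_1-F_2 .
\end{equation}
Here $b$ and $z$ are bounded in $H^1$. Subtract the equations
$M_{w_i}F_i=f-\gamma u_i$ and use $u_1-u_2=M_{w_1}z-z^2$. This gives
\[
 e=-\gamma z+M_{w_1}^{-1}\bigl((\gamma z-2F_2)z\bigr),
\]
so $|e|_*\le C|z|_*$ by \eqref{eq:inverse} and \eqref{eq:star}.

\emph{The normal form.} To remove the term $(bz)'$, put
\[
 \beta=\partial^{-1}b,\qquad \zeta=\partial^{-1}z,\qquad
 Z=z-\tfrac13\beta\zeta .
\]
By \eqref{eq:w}, $Dr_i$ is bounded in $L^2$. So by \eqref{eq:leibniz}, $Db$ is
the sum of a function bounded in $L^2$ and the derivative of a function bounded
in $L^1$. Also $D\zeta=bz-\overline{bz}+\partial^{-1}e$ and
$(\beta\zeta)'=(b-\bar b)\zeta+\beta(z-\bar z)$. Therefore
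\begin{equation}\label{eq:nfbounds}
 \norm{D\beta}_{L^1}\le C,\qquad |D\zeta|_*\le C|z|_*,\qquad
 |(\beta\zeta)'|_*\le C_0|z|_* .
\end{equation}
Apply \eqref{eq:leibniz} to $\beta\zeta$. Since
$(\beta'\zeta')'=(bz)'-\bar bz'-\bar zb'$, we obtain
\begin{equation}\label{eq:Z}
 DZ-\bar bZ'=e+\bar zb'
 +\tfrac13\bigl(\bar b(\beta\zeta)'-\beta D\zeta-\zeta D\beta\bigr).
\end{equation}
Every term on the right except the last has norm $|\cdot|_*$ at most $C|z|_*$.
For the last we use $|\widehat z(k)|\le\min(|z|_*,C/|k|)$: for every $n\ge2$,
\[
 |\zeta D\beta|_*\le C\norm\zeta_{L^\infty}
 \le C\sum_{k\ne0}\frac{|\widehat z(k)|}{|k|}
 \le C\bigl(|z|_*\log n+n^{-1}\bigr).
\]
The $k$th Fourier coefficient of the left side of \eqref{eq:Z} is
$(\partial_t-ik^3-ik\bar b(t))\widehat Z(k)$. Since $\bar b$ is real and
$Z(0)=0$, it follows that
\[
 |Z(t)|_*\le C\int_0^t\bigl(|z|_*\log n+n^{-1}\bigr)\,d\tau .
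\]

\emph{Return to $z$.} For $|k|>C_0$, the last bound in \eqref{eq:nfbounds} gives
$|\widehat z(k)|\le|Z|_*+\frac13|z|_*$. For $|k|\le C_0$, equation \eqref{eq:z}
gives $|\widehat z(t,k)|\le C\int_0^t|z|_*\,d\tau$. Taking the supremum over
$k$, we find
\[
 |z(t)|_*\le C_1\int_0^t\bigl(|z|_*\log n+n^{-1}\bigr)\,d\tau
\]
with $C_1$ independent of $n$. By Gronwall's inequality,
$|z(t)|_*\le C_1t\,n^{C_1t-1}$. Letting $n\to\infty$ shows that $z=0$ on
$[0,1/(2C_1)]$. The argument can be repeated with the same $C_1$. So $w_1=w_2$,
and hence $u_1=u_2$, for all $t\ge0$.
\end{proof}

\subsection{Identification of the attractors}\label{sec:ident}

\begin{proof}[Proof of Theorem~\ref{thm:L2}]
The $L^2$ bound is Corollary~\ref{cor:L2}. For $u_0\in L^2_0$, the path
$S_2(\cdot)u_0$ is a primitive trajectory by
Theorem~\ref{thm:classical}(ii). By Proposition~\ref{prop:unique}, it is the
only defect trajectory starting at $u_0$.

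A bounded complete defect trajectory $U$ is bounded in $L^2$. Hence
$U(t)=S_2(t-s)U(s)$ for all $s\le t$, and $U$ is a bounded complete trajectory
of $S_2$. Conversely, a bounded complete trajectory of $S_2$ is bounded in
$H^{-1}$, and its forward restrictions are primitive. The two sets of complete
trajectories therefore agree, and evaluation at $t=0$ gives $\cA_*=\cA_2$. For
$f=0$ the $L^2$ bound gives $\cA_*=\{0\}$.
\end{proof}

\end{document}
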